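\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the smoothness of moments for discrete coagulation equations with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Breden, Desvillettes and Fellner on the smoothness of the moments of discrete coagulation-diffusion systems. Duality lemmas and maximal $L^p$ regularity are replaced by three elementary computations with the heat kernel. The proof only requires diffusion coefficients bounded above and below, and coagulation coefficients growing at most linearly. It therefore also covers the limit case $a_{i,j}=i+j$, in every dimension.
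\end{abstract}

\begin{center}
MSC subject class: 35B45, 35B65, 35K57, 82D60
\end{center}

\section{Introduction}\label{sec:intro}

This paper deals with Smoluchowski's model for clusters which merge in pairs while diffusing in a container. We refer to \cite{LM04} for its origin and applications. Let $\Omega$ be a smooth bounded domain of $\R^N$ with outward unit normal $\nu$, and set $\Omega_T:=[0,T]\times\overline\Omega$. The concentrations $c_i(t,x)\ge0$ of clusters of size $i\in\N^*$ solve
\begin{equation}\label{eq:syst}
\left\{
\begin{aligned}
&\partial_t c_i-d_i\Delta c_i=Q_i(c) &&\text{on } \Omega_T,\\
&\nabla c_i\cdot\nu=0 &&\text{on } [0,T]\times\partial\Omega,\\
&c_i(0,\cdot)=c_i^{in} &&\text{on } \Omega,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_i(c):=Q_i^+(c)-Q_i^-(c)=\frac12\sum_{j=1}^{i-1}a_{i-j,j}\,c_{i-j}\,c_j-\sum_{j=1}^\infty a_{i,j}\,c_i\,c_j .
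\end{equation}
Our only assumption on the coefficients is that, for some constants $A,\delta,D>0$,
\begin{equation}\label{hyp:coef}
0\le a_{i,j}=a_{j,i}\le A\,(i+j),\qquad \delta\le d_i\le D,\qquad\forall\, i,j\in\N^*.
\end{equation}
Whenever the series involved converge absolutely, symmetry gives the weak formulation
\begin{equation}\label{eq:weak}
\sum_{i}\varphi_i\,Q_i(c)=\frac12\sum_{i,j}a_{i,j}\,c_i\,c_j\,(\varphi_{i+j}-\varphi_i-\varphi_j).
\end{equation}
The moments are $\rho_k:=\sum_i i^kc_i$ and $\rho_k^{in}:=\sum_i i^kc_i^{in}$. The choice $\varphi_i=i$ shows that the total mass $\int_\Omega\rho_1$ is formally conserved. A failure of this conservation is called \emph{gelation}.

Throughout, the $c_i^{in}$ are nonnegative, belong to $\C^\infty(\overline\Omega)$ and satisfy the Neumann condition, and every $\rho_k^{in}$ is bounded. As usual, we work on the \emph{truncated system of size $n$}, in which $a_{i,j}$ is replaced by $0$ for $i+j>n$, and $c_i^{in}$ by $0$ for $i>n$. This finite system has a nonnegative classical solution $c^n$, with moments $\rho_k^n$ (see \cite{Wrz97}). The solution is global: since $Q_i^+$ only involves smaller sizes, the maximum principle bounds $c_1^n,\dots,c_n^n$ one after the other.

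We write $S(r):=e^{r\Delta}$ for the Neumann heat semigroup. The letter $C$ denotes constants which may depend on $\Omega$, $T$, $A$, $\delta$, $D$, the initial data and the order of the moment or norm under consideration, but never on $n$ or $i$. Our first estimate says that the mass cannot concentrate too much.

\begin{proposition}\label{prop:mass}
Assume \eqref{hyp:coef}. There is $\alpha\in\,]0,1[$, depending only on $\Omega$ and $D/\delta$, such that
\begin{equation*}
\|S(r)\rho_1^n(t)\|_{L^\infty(\Omega)}\le C\,r^{\alpha-1},\qquad 0<r\le1,\quad 0\le t\le T.
\end{equation*}
\end{proposition}

What matters is that the right-hand side is integrable at $r=0$. This suffices to bound all moments.

\begin{proposition}\label{prop:moments}
Assume \eqref{hyp:coef}. For all $k\in\N^*$ and $T>0$, we have $\|c_i^n\|_{L^\infty(\Omega_T)}\le C\,i^{-k}$.
\end{proposition}

To obtain smoothness down to $t=0$, we need the usual conditions on the data.

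\begin{definition}\label{def:data}
The initial moments are \emph{smooth} if the series defining them converge in $\C^\infty(\overline\Omega)$, or equivalently if
\begin{equation}\label{hyp:data}
\sum_i i^k\,\|c_i^{in}\|_{\C^s(\overline\Omega)}<\infty,\qquad\forall\,k,s\in\N.
\end{equation}
Let $c^{(m)}$ be the $m$-th time derivative at $t=0$ prescribed by the equation: $c^{(0)}:=c^{in}$ and
\begin{equation*}
c_i^{(m+1)}:=d_i\Delta c_i^{(m)}+\sum_{l=0}^m\binom ml Q_i\big(c^{(l)},c^{(m-l)}\big),
\end{equation*}
where $Q_i(\cdot,\cdot)$ is the bilinear form of \eqref{eq:Q}. The data are \emph{compatible with the boundary conditions} if $\nabla c_i^{(m)}\cdot\nu=0$ on $\partial\Omega$ for all $i$ and $m$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\Omega$ be a smooth bounded domain of $\R^N$, and assume \eqref{hyp:coef}. Let the data $c_i^{in}\ge0$ have smooth moments and be compatible with the boundary conditions.

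Then \eqref{eq:syst}-\eqref{eq:Q} has a unique global nonnegative solution such that all the $c_i$ and all the $\rho_k$ belong to $\C^\infty(\Omega_T)$ for every $T>0$. This solution conserves the total mass, and it is the only nonnegative classical solution for which $\rho_2$ is bounded on each $\Omega_T$.
\end{theorem}

\begin{remark}
The main theorem of Breden, Desvillettes and Fellner \cite{BDF17} is the special case in which $a_{i,j}\le C(i^\gamma+j^\gamma)$ with $\gamma<1$ and the $d_i>0$ converge to a positive limit. Their assumption that the initial moments are of class $\C^\infty$ has to be understood as \eqref{hyp:data}, which is what their proof uses and what is stated in \cite{Bou26}. If only the sums $\rho_k^{in}$ are smooth, regularity at $t=0$ can fail (see the Appendix), while existence, uniqueness and smoothness for $t>0$ remain true (Remark~\ref{rem:positive}).
\end{remark}

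The proof in \cite{BDF17} rests on the duality method of \cite{CDF10,CDF14}. It combines maximal $L^p$ regularity, an existence theory for dual problems with discontinuous coefficients, three duality lemmas, a splitting of the moments into finite parts and tails, and an induction on their order. Weak solutions are taken from \cite{LM02}, and uniqueness from \cite{HR07}. None of these ingredients is needed here. Apart from the truncated system, we only quote the Gaussian bounds for the heat kernel and, for the final bootstrap, the H\"older theory of the heat equation.

On the whole space, moment bounds were obtained by Hammond and Rezakhanlou \cite{HR07,Rez14} for strictly sublinear coagulation, under monotonicity or related conditions on $(d_i)$. The case $a_{i,j}=i+j$, left open in \cite{BDF17}, was recently settled for $N\le2$ by Bouton \cite{Bou26}, who uses a new duality lemma, assumes only \eqref{hyp:coef} and allows fragmentation. He also treats $N\le4$ for rapidly decaying $a_{i,j}$. To our knowledge, Theorem~\ref{th:main} is new in this generality for $N\ge3$.

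Several of the ideas below have earlier sources. Proposition~\ref{prop:mass} is a form of the negative H\"older regularity of the mass, which follows from the work of Bouton, Desvillettes and Dietert \cite{BDD25} and is exploited in \cite{Bou26}. We prove it directly, by a monotonicity formula and Widman's hole-filling trick \cite{Wid71}. Testing a moment against a potential of the mass, as in Lemma~\ref{lem:L1}, goes back to \cite{HR07}; here the potential is small, which allows linear growth. The final bootstrap follows \cite{BDF17}, and the uniqueness computation is the classical one of \cite{BC90,HR07}.

The plan is as follows. Section~\ref{sec:heat} contains the heat kernel estimates and the proof of Proposition~\ref{prop:mass}. Proposition~\ref{prop:moments} is proven in Section~\ref{sec:moments}, and Theorem~\ref{th:main} in Section~\ref{sec:holder}. The Appendix gives an example concerning \eqref{hyp:data}.

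\section{Heat kernel estimates}\label{sec:heat}

The operators $S(r)$ are symmetric and positive, and $S(r)1=1$. Their kernel $p_r$ obeys the classical Gaussian bounds (see \cite{Dav89,CK15}, or \cite[Chapter~3]{GS11}): there is $K=K(\Omega)\ge1$ such that
\begin{equation}\label{eq:gauss}
K^{-1}e^{-K|x-y|^2/r}\le\min(1,r)^{N/2}\,p_r(x,y)\le K\,e^{-|x-y|^2/(Kr)},\qquad r>0,\quad x,y\in\overline\Omega.
\end{equation}
For $0\le r_1\le r_2$, we set $G_{r_1}^{r_2}:=\int_{r_1}^{r_2}S(r)\,dr$. If $u\in\C^2(\overline\Omega)$ satisfies the Neumann condition, then
\begin{equation}\label{eq:G}
G_{r_1}^{r_2}\Delta u=S(r_2)u-S(r_1)u .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $L>1$ and $\Lambda:=K^2L$. There are $B>0$ and $\eta\in\,]0,1[$ such that, for all $h>0$ and all continuous $f\ge0$,
\begin{equation*}
S(h)f\le\frac Bh\,G_0^{2\Lambda h}f\qquad\text{and}\qquad G_h^{Lh}f\le\eta\,G_0^{2\Lambda h}f .
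\end{equation*}
\end{lemma}

\begin{proof}
Let $r\in[h,Lh]$ and $r'\in[\Lambda h,2\Lambda h]$. Then $K^2r\le r'\le2\Lambda r$, so \eqref{eq:gauss} gives $p_r\le K^2(2\Lambda)^{N/2}p_{r'}$. Averaging over $r'$, we get $S(r)f\le\frac Bh\,G_{\Lambda h}^{2\Lambda h}f$, which contains the first claim. Integrating over $r$ then yields
\begin{equation*}
G_h^{Lh}f\le BL\,G_{\Lambda h}^{2\Lambda h}f\le BL\,\big(G_0^{2\Lambda h}f-G_h^{Lh}f\big).
\end{equation*}
This is the second claim, with $\eta=BL/(1+BL)$.
\end{proof}

Until the end of Section~\ref{sec:moments}, we consider the truncated system and drop the index $n$, so that all sums are finite. The functions $\sigma_k:=\sum_i d_i\,i^kc_i$ satisfy the Neumann condition, and
\begin{equation}\label{eq:mass}
\delta\rho_k\le\sigma_k\le D\rho_k,\qquad \partial_t\rho_1=\Delta\sigma_1 .
\end{equation}

\noindent\textit{Proof of Proposition~\ref{prop:mass}.}
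Let $h>0$ and $0\le s\le t\le T$. By \eqref{eq:G} and \eqref{eq:mass},
\begin{equation*}
\frac{d}{ds}\Big[G_{\delta s}^{h+Ds}\rho_1(t-s)\Big]=S(h+Ds)\,(D\rho_1-\sigma_1)+S(\delta s)\,(\sigma_1-\delta\rho_1)\ge0,
\end{equation*}
where the functions on the right are taken at time $t-s$. Hence
\begin{equation}\label{eq:mono}
G_0^h\rho_1(t)\le G_{\delta s}^{h+Ds}\rho_1(t-s).
\end{equation}
Set $\kappa(h):=\|G_0^h\rho_1\|_{L^\infty(\Omega_T)}$, $M:=\|\rho_1^{in}\|_{L^\infty(\Omega)}$ and $L:=1+D/\delta$. The choice $s=t$ gives $G_0^h\rho_1(t)\le(h+Dt)M$, which is at most $LhM$ if $t<h/\delta$. If $t\ge h/\delta$, we choose $s=h/\delta$ instead. The right-hand side of \eqref{eq:mono} is then $G_h^{Lh}\rho_1(t-s)$, to which Lemma~\ref{lem:compare} applies. Therefore
\begin{equation*}
\kappa(h)\le(h+DT)M\qquad\text{and}\qquad\kappa(h)\le\max\big\{LhM,\ \eta\,\kappa(2\Lambda h)\big\}.
\end{equation*}
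Fix $\alpha\in\,]0,1[$ with $\eta\,(2\Lambda)^\alpha\le1$. By the first inequality, $\kappa(h)\le(2\Lambda+DT)M\,h^\alpha$ for $1\le h\le2\Lambda$. The second one carries this bound from $2\Lambda h$ to $h$ whenever $h\le1$, so it holds on $]0,2\Lambda]$. Finally, Lemma~\ref{lem:compare} gives $S(r)\rho_1\le\frac Br\,\kappa(2\Lambda r)\le C\,r^{\alpha-1}$ for $r\le1$. \hfill$\qed$

\section{Propagation of moments in $L^1$ and $L^\infty$ norms}\label{sec:moments}

For $j\le i$, we have $a_{i,j}\le2Ai$ and $(i+j)^k-i^k\le2^k\,i^{k-1}j$. Thus \eqref{eq:weak} with $\varphi_i=i^k$ gives
\begin{equation}\label{eq:rhok}
\partial_t\rho_k\le\Delta\sigma_k+A_k\,\rho_1\rho_k,\qquad A_k:=2^{k+1}A.
\end{equation}
We integrate this inequality against a weight whose Laplacian cancels the quadratic term.

\begin{lemma}\label{lem:L1}
For all $k\in\N^*$ and $t\in[0,T]$, we have $\int_\Omega\rho_k(t)\le C$.
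\end{lemma}

\begin{proof}
Let $\eps:=\delta/A_k$. By Proposition~\ref{prop:mass}, we can fix $h\in\,]0,1]$, independent of $n$, such that $U:=G_0^h\rho_1$ satisfies $0\le U\le\eps$ on $\Omega_T$. From \eqref{eq:G}, \eqref{eq:mass} and the symmetry of $S$, we get
\begin{equation*}
\partial_tU=S(h)\sigma_1-\sigma_1,\qquad\int_\Omega(\eps+U)\,\Delta\sigma_k=\int_\Omega\sigma_k\,\big(S(h)\rho_1-\rho_1\big).
\end{equation*}
Together with \eqref{eq:rhok}, this yields
\begin{align*}
\frac d{dt}\int_\Omega(\eps+U)\,\rho_k
&\le\int_\Omega\rho_k\,\big(S(h)\sigma_1-\sigma_1\big)+\int_\Omega\sigma_k\,\big(S(h)\rho_1-\rho_1\big)+2\eps A_k\int_\Omega\rho_1\rho_k\\
&\le2D\int_\Omega\rho_k\,S(h)\rho_1+2\,(\eps A_k-\delta)\int_\Omega\rho_1\rho_k .
\end{align*}
The last term vanishes, and $S(h)\rho_1\le C$ by Proposition~\ref{prop:mass}. Since $\eps\le\eps+U\le2\eps$, Gronwall's lemma concludes the proof.
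\end{proof}

\noindent\textit{Proof of Proposition~\ref{prop:moments}.}
Let $X:=\max_{i\le n}i^k\|c_i\|_{L^\infty(\Omega_T)}<\infty$. Of two clusters merging into one of size $i$, the larger has size at least $i/2$. Hence
\begin{equation*}
i^kQ_i^+(c)\le A\,i^{k+1}\sum_{j\le i/2}c_{i-j}\,c_j\le2^kA\,i\,X\rho_1 .
\end{equation*}
Let $0<\tau\le1/D$, $t\in[0,T]$ and $s:=\min(t,\tau)$. Duhamel's formula on $[t-s,t]$ and Proposition~\ref{prop:mass} give
\begin{align*}
i^kc_i(t)&\le i^kS(d_is)\,c_i(t-s)+2^kA\,i\,X\int_0^sS(d_ir)\rho_1(t-r)\,dr\\
&\le i^kS(d_is)\,c_i(t-s)+C\,i\,\tau^\alpha X .
\end{align*}
We take $\tau:=\tau_0\,i^{-1/\alpha}$, with $\tau_0$ independent of $i$ and $n$ and so small that the last term is at most $X/2$. If $s=t$, the first term is at most $\|\rho_k^{in}\|_{L^\infty(\Omega)}$. If $s=\tau$, the upper bound in \eqref{eq:gauss} shows that it is at most
\begin{equation*}
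K(\delta\tau)^{-N/2}\,i^k\int_\Omega c_i(t-\tau)\le C\int_\Omega\rho_l(t-\tau),\qquad l:=k+\Big\lceil\frac N{2\alpha}\Big\rceil,
\end{equation*}
which is bounded by Lemma~\ref{lem:L1}. Thus $X\le C+X/2$. \hfill$\qed$

\section{Propagation of H\"older norms for moments}\label{sec:holder}

The remaining steps are routine. Let $\|\cdot\|_0$ be the supremum norm on $\Omega_T$ and, for $\ell=\frac12,\frac52,\frac92,\dots$, let $\|\cdot\|_\ell$ be the norm of the parabolic H\"older space $\C^{\ell/2,\ell}(\Omega_T)$. For a sequence $u=(u_i)$, we set
\begin{equation*}
|u|_{\ell,k}:=\sum_i i^k\,\|u_i\|_\ell .
\end{equation*}
Since $\|vw\|_\ell\le C\|v\|_\ell\|w\|_\ell$ and $i+j\le2ij$, we have, for the full and the truncated coefficients alike,
\begin{equation}\label{eq:algebra}
|Q(c)|_{\ell,k}\le C\sum_{i,j}(i+j)^{k+1}\|c_i\|_\ell\,\|c_j\|_\ell\le C\,|c|_{\ell,k+1}^2 .
\end{equation}

We recall two textbook estimates, both uniform in $d\in[\delta,D]$. Let $v$ be the solution, given by Duhamel's formula, of the Neumann problem for $\partial_tv-d\Delta v=f$. Here $f$ is continuous, and the initial datum $v^{in}$ is smooth and satisfies the Neumann condition. First \cite[Section~5.1]{Lun95},
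\begin{equation}\label{eq:holder}
\|v\|_{1/2}\le C\big(\|v^{in}\|_{\C^2(\overline\Omega)}+\|f\|_0\big).
\end{equation}
Second \cite[Chapter~IV, Theorem~5.3]{LSU68}, if $\ell=2m+\frac12$ and $\|f\|_\ell<\infty$, then
\begin{equation}\label{eq:schauder}
\|v\|_{\ell+2}\le C\big(\|v^{in}\|_{\C^{2m+3}(\overline\Omega)}+\|f\|_\ell\big),
\end{equation}
provided that $v^{(0)},\dots,v^{(m)}$ satisfy the Neumann condition, where $v^{(0)}:=v^{in}$ and $v^{(j+1)}:=d\Delta v^{(j)}+\partial_t^jf(0,\cdot)$.

\medskip
\noindent\textit{Proof of Theorem~\ref{th:main}.}
Fix $T>0$.

\smallskip
\emph{Existence.} By Proposition~\ref{prop:moments}, $|c^n|_{0,k}\le C$ for every $k$. By \eqref{eq:algebra} and \eqref{eq:holder}, each sequence $(c_i^n)_n$ is equicontinuous. Along a diagonal subsequence, $c_i^n$ therefore converges uniformly to some $c_i\ge0$ for every $i$, and $|c|_{0,k}<\infty$ for every $k$. The tails of the series in \eqref{eq:Q} are small uniformly in $n$, so the truncated coagulation terms converge uniformly to $Q_i(c)$. Hence $c$ solves \eqref{eq:syst} in the sense of Duhamel's formula.

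\smallskip
\emph{Smoothness.} We show by induction on $m$ that $|c|_{2m+1/2,k}<\infty$ for all $k$. The case $m=0$ follows from \eqref{eq:algebra}, \eqref{eq:holder} and \eqref{hyp:data}. If the claim holds for $m$, then $|Q(c)|_{2m+1/2,k}<\infty$ for all $k$ by \eqref{eq:algebra}. Take $v=c_i$ and $f=Q_i(c)$. Differentiating the equation in time shows that $v^{(j)}=\partial_t^jc_i(0,\cdot)=c_i^{(j)}$ for $j\le m$, and these functions satisfy the Neumann condition by Definition~\ref{def:data}. Multiplying \eqref{eq:schauder} by $i^k$ and summing, we obtain the claim for $m+1$.

All the series $\sum_ii^kc_i$ thus converge in $\C^\infty(\Omega_T)$. In particular, $\partial_t\rho_1=\Delta\sigma_1$ holds for $c$, and the total mass is conserved.

\smallskip
\emph{Uniqueness.} Let $c$ and $\tilde c$ be nonnegative solutions with the same data, continuous on $\Omega_T$ and classical for $t>0$, such that $\rho_2$ and $\tilde\rho_2$ are bounded. Set $z_i:=c_i-\tilde c_i$ and $s_i:=\operatorname{sign}z_i$. Testing the equation for $z_i$ against $z_i/\sqrt{z_i^2+\eps^2}$ and letting $\eps\to0$ gives
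\begin{equation*}
\int_\Omega|z_i(t)|\le\int_0^t\!\!\int_\Omega s_i\,\big(Q_i(c)-Q_i(\tilde c)\big).
\end{equation*}
The bounds on $\rho_2$ and $\tilde\rho_2$ allow us to sum with weight $i$ and to use \eqref{eq:weak} with $\varphi_i=is_i$. As $2(c_ic_j-\tilde c_i\tilde c_j)=z_i(c_j+\tilde c_j)+z_j(c_i+\tilde c_i)$, we find
\begin{align*}
\sum_i is_i\big(Q_i(c)-Q_i(\tilde c)\big)
&=\frac12\sum_{i,j}a_{i,j}\,(c_j+\tilde c_j)\,z_i\,\big((i+j)s_{i+j}-is_i-js_j\big)\\
&\le\sum_{i,j}a_{i,j}\,j\,(c_j+\tilde c_j)\,|z_i|\le2A\,(\rho_2+\tilde\rho_2)\sum_ii\,|z_i| .
\end{align*}
Gronwall's lemma, applied to $\sum_ii\int_\Omega|z_i|$, yields $c=\tilde c$. The solutions obtained for different $T$ therefore form one global solution. \hfill$\qed$

\begin{remark}\label{rem:positive}
The existence and uniqueness steps only use the standing assumptions of Section~\ref{sec:intro}, and not Definition~\ref{def:data}. Under these assumptions, the induction above applies to $\chi c$, simultaneously for all smooth functions $\chi=\chi(t)$ vanishing near $0$. Indeed, $\chi c_i$ has zero initial datum, and its source $\chi Q_i(c)+\chi'c_i$ vanishes near $t=0$. Hence all the $c_i$ and $\rho_k$ are of class $\C^\infty(]0,T]\times\overline\Omega)$.
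\end{remark}

\section*{Appendix}

We show that \eqref{hyp:data} cannot be replaced by the smoothness of each $c_i^{in}$ and of each sum $\rho_k^{in}$, even under the assumptions of \cite{BDF17} on the coefficients. Take $\Omega=\,]0,\pi[$ and $a_{i,j}=0$. Let $d_{m^2}=1+1/m$ for $m\in\N^*$, and $d_i=1$ otherwise. Set $b_m:=2^{-m}e^{-m^2-m}$, and choose increasing positive integers $\lambda_m$ with $b_m\lambda_m^2\ge1$. Define
\begin{equation*}
c_i^{in}(x):=e^{-i}+(-1)^l\binom ml b_m\cos(\lambda_mx)\qquad\text{if } i=m^2+l,\quad 0\le l\le m,
\end{equation*}
and $c_i^{in}:=e^{-i}$ for all other $i$. These data are nonnegative, smooth and compatible with the boundary conditions. Since $\sum_l(-1)^l\binom ml(m^2+l)^k=0$ for $m>k$, every $\rho_k^{in}$ is a trigonometric polynomial. However, for $m\ge2$ the coefficient of $\cos(\lambda_mx)$ in $\rho_1(t,\cdot)$ is
\begin{equation*}
m^2\,b_m\big(e^{-(1+1/m)\lambda_m^2t}-e^{-\lambda_m^2t}\big).
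\end{equation*}
Its derivative at $t=0$ equals $-m\,b_m\lambda_m^2$, which is unbounded in $m$. Hence $\rho_1\notin\C^1(\Omega_T)$.

\end{document}
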